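\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Exact rate of logarithmic relaxation in hierarchical energy landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the late stage of thermal relaxation on the randomized LS tree, a
hierarchical energy landscape previously studied by simulation. At every
temperature of the aging phase, we prove that the derivative of the mean energy
with respect to the logarithm of time converges, and we find its limit in closed
form. The limit does not depend on the kinetic factors and vanishes linearly at
zero temperature. It therefore lacks the temperature independent part inferred
from the simulations. Energy records occur at a rate inversely proportional to
the age, with an explicit, temperature dependent prefactor. Their number is not
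log-Poisson distributed in a given landscape: its thermal variance stays bounded,
and its variance across landscapes grows logarithmically with a coefficient which
we compute. At low temperature, the formula for the energy decay extends to trees
with no symmetry between their branches.
\end{abstract}
\maketitle

\section{Introduction}
A glassy system keeps releasing heat long after a thermal quench. In microscopic
models the heat is carried by intermittent events, or quakes, and the flow falls
off as the inverse of the age $t$ \cite{SJ,S06}. Record dynamics attributes the
quakes to record-sized fluctuations and treats them as a Poisson process in
$\ln t$ \cite{SL,SD,BRS}. A recent review \cite{SBJ} motivates this picture by a
hierarchy of barriers, and takes the temperature independent statistics from
records in white noise. Other multiplicative clocks also give a $1/t$ rate, but
different counting statistics \cite{Lomholt,Li}. In these descriptions the clock
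is postulated.

Hopping on a tree is a setting where the clock can be derived from a master
equation. Regular and ultrametric trees have exact solutions with power-law
propagators \cite{HGW,BH,HS}. The LS tree adds minima of different energy
\cite{SH}, and its late dynamics has been described in terms of quasi-equilibrium
within subtrees \cite{UHS}. Aging has been proved for hierarchical trap models
with a fixed number of levels \cite{BD,FH}. Logarithmic relaxation with a slope
proportional to the temperature $T$ is known in spin models with hierarchical
constraints \cite{BP}. Ben Arous and Hammond showed that non-lattice random biases
remove log-periodic oscillations from trapping times on trees \cite{BAH}, and a
condition of the same kind is used below.

The closest work is that of Fischer, Sibani and Hoffmann \cite{FSH}, who
introduced and simulated a randomized LS tree. They found
$E(t)\approx-a(T)\ln t+\mathcal C$ for the mean energy. Taking the logarithmic rate
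of records to be independent of $T$, they proposed and fitted the form
\begin{equation}
a(T)=0.195+0.318\,e^{-0.307/T}. \label{fit}
\end{equation}
To our knowledge, neither a proof of the logarithmic law nor an exact expression
for $a(T)$ has been given.

In this article we supply both, for a class of random trees containing theirs.
For the LS tree, with gaps $L\ge S$, degeneracy factor $\kappa$ and $\beta=1/T$,
the result is
\begin{equation}
a(T)=\frac{\av{(L-S)/(1+e^{-\beta(L-S)})}}
{\av{\ln[(e^{\beta L}+e^{\beta S})/\kappa]}}, \label{aLS}
\end{equation}
valid whenever the denominator is positive. We also obtain the rate and the
variance of the energy records, and then treat trees with arbitrary branches. The
tools are standard: a continued fraction for the Laplace transform, drift
inequalities for Markov chains \cite{MT}, and renewal theory \cite{Gut}.

\section{Random tree ensembles}
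The levels $n=0,1,\ldots$ of the tree are counted upward from the local minima.
A node of level $n\ge1$ has daughters $j$ on level $n-1$, which lie lower in
energy by $\Delta_j$. As in Ref.~\cite{FSH}, the walker hops along edge $j$ with
the rates
\begin{equation}
\Gamma_{{\rm down},j}=f_j,\qquad \Gamma_{{\rm up},j}=f_j/w_j,\qquad
w_j=e^{\beta\Delta_j}/\kappa_j .
\end{equation}
The list $\omega_n$ of the triples $(\Delta_j,f_j,\kappa_j)$, with one marked
entry $j=*$, is shared by all nodes of level $n$. The $\omega_n$ are independent
and identically distributed. The number of daughters and all $\Delta_j$, $f_j$,
$\kappa_j$ lie between fixed positive constants.

The walker starts at the minimum $o_0$, of energy zero, whose line of ancestors
$o_1,o_2,\ldots$ uses marked edges only. The tree is unbounded upward. A finite
tree has the same dynamics until its top is first reached. Brackets denote
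averages over trees, $P$ denotes thermal probabilities in a given tree, and
$E(t)$ is the energy averaged over both. The letters $C$ and $c$ stand for positive
constants which depend only on $T$ and on the law of $\omega_1$.

The equilibrium weight $\pi$ of daughter $j$ is $w_j$ times that of its mother.
Put $W_n=\sum_jw_j$ for level $n$, and $\Pi_n=W_1\cdots W_n$. The subtree
$\mathcal T_n$ with top node $o_n$ has relative weight
\begin{equation}
Z_n=\frac{\pi(\mathcal T_n)}{\pi(o_n)}=1+W_nZ_{n-1}=\Pi_nR_n,\qquad
R_n=\sum_{m=0}^n\frac1{\Pi_m}.
\end{equation}
We define
\begin{equation}
\gamma=\av{\ln W},\qquad \sigma^2=\av{(\ln W-\gamma)^2},
\end{equation}
and assume throughout that $\gamma>0$. We call this the aging phase. The ensemble
is \emph{non-arithmetic} if $\ln W$ is not confined to the integer multiples of a
single number.

The model of Ref.~\cite{FSH} has two daughters. Their gaps $L\ge S$ are two
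independent uniform draws from $\{2^{i/4-1}:i=0,\ldots,19\}$, the $S$ edge is
marked, and $\kappa=2.2$. The condition $\gamma>0$ then reads $T<T_g\approx44$.
This ensemble is non-arithmetic at every $T$: the cases $L=S=1/2$, $1/\sqrt2$ and
$1$ give values of $\ln W$ with incommensurate differences.

\section{The dynamics}
The node $o_n$ is the highest in $\mathcal T_n$, and the only exit from
$\mathcal T_n$ leads to $o_{n+1}$. The time $\tau_n$ of the first visit to $o_n$ is
therefore the time of the $n$'th record-high energy. Let $K(t)$ be the number of
such records up to age $t$, and $\overline K(t)$ its average over noise and trees.

\emph{Solution in Laplace space.}
We write $\hat E(\lambda)=\lambda\int_0^\infty e^{-\lambda t}E(t)\,dt$, and
$\hat K$ for the same transform of $\overline K$. For $\lambda>0$ this amounts to
stopping the walker at an independent exponential time of rate $\lambda$.

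Let $Y_n$ be the total rate at which a walker on a node of level $n$ is either
stopped there, or begins a downward excursion during which it is stopped.
Excursions that return change nothing. A walker on daughter $j$ of a level $n$
node thus reaches its mother with probability $\varphi_j(Y_{n-1})$, where
\begin{equation}
\varphi_j(y)=\frac{1}{1+w_jy/f_j},\qquad
F_n(y)=\sum_jf_j[1-\varphi_j(y)]=y\sum_jw_j\varphi_j(y),\qquad
Y_n=\lambda+F_n(Y_{n-1}), \label{rec}
\end{equation}
and $Y_0=\lambda$. The probability of reaching $o_n$ is
$\Phi_n=\prod_{m=1}^n\varphi_*(Y_{m-1})$, the $m$'th factor having parameters
$\omega_m$.

Now start a walker on level $n$, and condition it on being stopped before it
leaves the subtree below its starting node. It ends on that node with probability
$\lambda/Y_n$. It ends in branch $j$ with probability $f_j(1-\varphi_j)/Y_n$, and
there the same description applies one level down. Its mean depth in energy obeys
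$D_0=0$ and
\begin{equation}
D_n=\Bigl(1-\frac\lambda{Y_n}\Bigr)(q_n+D_{n-1}),\qquad
q_n=\frac{\sum_jw_j\varphi_j(Y_{n-1})\Delta_j}{\sum_jw_j\varphi_j(Y_{n-1})}.
\label{depth}
\end{equation}
The highest node reached is $o_n$ with probability $\Phi_n-\Phi_{n+1}$, and the
mean final energy is then $\sum_{m\le n}\Delta_{*,m}-D_n$. Summation by parts
gives the exact expressions
\begin{equation}
-\hat E=\Bigl\langle\sum_{n\ge1}\Phi_n(q_n-\Delta_{*,n})\Bigr\rangle-B,\qquad
B=\Bigl\langle\sum_{n\ge1}\Phi_n\frac{\lambda}{Y_n}(q_n+D_{n-1})\Bigr\rangle,
\qquad \hat K=\Bigl\langle\sum_{n\ge1}\Phi_n\Bigr\rangle. \label{exact}
\end{equation}
To treat energy and records together, we start the recursion (\ref{rec}) from a
general value $Y_0=y$ and define
\begin{equation}
U(y,\lambda)=\Bigl\langle\sum_{n\ge1}\Phi_nG_n\Bigr\rangle,\qquad
G_n=q_n-\Delta_{*,n}\quad\text{or}\quad G_n=1 .
\end{equation}
The leading sums in (\ref{exact}) are then $U(\lambda,\lambda)$.

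\emph{Two moment bounds.}
Let $\lambda=\ell\ge0$ be real, with $Y_0\ge\ell$ and $Y_0>0$. The sequence $Y_n$
is a Markov chain. Define
\begin{equation}
X_n=\min(Y_n,1),\qquad u_n=\frac{\min(\ell,1)}{X_n},\qquad
M_n=\exp\sum_{m=0}^{n-1}\bigl[\eta(X_m+u_m)-c_0X_m^2\bigr],
\end{equation}
with $c_0=\min(1,\inf w_*/f_*)^2/16$. Note that $\ell/Y_n\le u_n\le1$. We claim
that there are $s\in(0,1/2]$, $\eta>0$ and $\rho<1$ such that, for all $\ell$ and
$Y_0$,
\begin{equation}
\av{M_nX_n^{-s}}\le\rho^nX_0^{-s},\qquad
\sum_{n\ge0}\av{M_nX_n^{s}}\le C. \label{mom}
\end{equation}

From (\ref{rec}), $Wy/(1+Cy)\le F(y)\le Wy$. Hence $X_1\ge c_1X_0$ for a constant
$c_1>0$, and there is $y_0\in(0,1)$ such that $X_1\ge e^{-\gamma/2}W_1X_0$
whenever $Y_0\le y_0$. The logarithm of $e^{-\gamma/2}W$ is bounded and has mean
$\gamma/2$. For small $s$ we thus have
$\langle(e^{-\gamma/2}W)^{-s}\rangle\le\rho_0:=e^{-s\gamma/4}$, and with Jensen's
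inequality
\begin{equation}
\av{X_1^{-s}}\le\rho_0X_0^{-s},\qquad \av{X_1^{s}}\ge X_0^{s}/\rho_0
\qquad(Y_0\le y_0). \label{drift}
\end{equation}
Take $s$ small enough that also $c_1^{-s}e^{-c_0y_0^2}<1$. The factor $M_1$ is
fixed by $Y_0$. It is at most $e^{2\eta}$, and at most $e^{2\eta-c_0y_0^2}$ if
$Y_0>y_0$. For small $\eta$, both cases give
$M_1\langle X_1^{-s}\rangle\le\rho X_0^{-s}$ with $\rho<1$. Iteration proves the
first bound in (\ref{mom}).

For the second, let $V_n=1+d(1-X_n^s+u_n^s)$, where $d\in(0,1/2]$ satisfies
$(1+2d)e^{-c_0y_0^2}<1$. Then $1\le V_n\le1+2d$. If $Y_0\le y_0$, we use
(\ref{drift}) and $M_1\le1+2\eta(X_0^s+u_0^s)$ to get
\[
M_1\av{V_1}\le V_0-[d(1-\rho_0)-4\eta](X_0^s+u_0^s).
\]
If $Y_0>y_0$, then $M_1\av{V_1}\le(1+2d)e^{2\eta-c_0y_0^2}$, which is below one
for small $\eta$. In both cases $M_1\av{V_1}\le V_0-cX_0^s$, once $\eta$ is small.
Hence $c\av{M_nX_n^s}\le\av{M_nV_n}-\av{M_{n+1}V_{n+1}}$, and summing over $n$
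completes the proof of (\ref{mom}).

Since $u_n\le u_n^s$, the first bound also gives
\begin{equation}
\av{M_nu_n}\le\rho^nu_0^s. \label{mom2}
\end{equation}

\emph{Complex $\lambda$.}
To return to real time we need control beyond the imaginary axis. Let
$Y_0=\lambda$, $\ell=|\lambda|$, and $0\le\arg\lambda\le\pi/2+\epsilon$ with
$\epsilon\le1/4$. Negative arguments follow by conjugation. The symbols $X_n$,
$u_n$, $M_n$ refer to the real chain started at $\ell$. We repeatedly use that
numbers in a cone of opening at most $2\pi/3$ obey
$|\sum z_i|\ge\frac12\sum|z_i|$.

The walk absorbed on leaving a subtree is reversible, so its return probability
to the top node is a positive combination of decaying exponentials. The exit
time density is proportional to this probability. Therefore
$\varphi_j(Y_{n-1})=\sum_i\alpha_i\mu_i/(\mu_i+\lambda)$, with $\mu_i>0$,
$\alpha_i\ge0$ and $\sum_i\alpha_i=1$. It follows that $F_n=Y_n-\lambda$ is a
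positive combination of terms $\lambda/(\lambda+\mu_i)$. By the cone inequality,
$Y_n$ and $F_n$ have arguments in $[0,\arg\lambda]$, their moduli lie within a
factor $2$ of their values at $\ell$, and
\begin{equation}
|\lambda\,dY_n/d\lambda|\le4Y_n(\ell). \label{dY}
\end{equation}
The $\varphi_j$ have arguments in $[-\arg\lambda,0]$, so $|q_n|\le C$.

For $|\arg z|\le\pi/2+\epsilon$ and $r=\min(|z|,1)$, we have
$|1+z|^2\ge1-2\epsilon r+r^2$, and hence
\[
|1+z|^{-1}\le\exp(2\epsilon r-r^2/4).
\]
The choices $z=w_*Y_{n-1}/f_*$ and $z=\lambda/F_n$ give, respectively,
\[
|\varphi_*(Y_{n-1})|\le e^{C\epsilon X_{n-1}-c_0X_{n-1}^2},\qquad
|1-\lambda/Y_n|\le e^{6\epsilon u_n}.
\]
We now fix $\epsilon$ so small that $C\epsilon$ and $6\epsilon$ are below $\eta$.
Iterating (\ref{depth}), we obtain
\begin{equation}
|\Phi_n|\le M_n,\qquad
\Bigl|\Phi_n\frac\lambda{Y_n}(q_n+D_{n-1})\Bigr|\le Cn\,M_nu_n. \label{dom}
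\end{equation}
The first inequality also holds for real $\lambda$ and any real starting value.
By (\ref{mom}) and (\ref{mom2}), the series (\ref{exact}) are analytic in the
sector $|\arg\lambda|<\pi/2+\epsilon$, and
\begin{equation}
|U|\le CX_0^{-s},\qquad |B|\le C. \label{UB}
\end{equation}
Each term of $B$ converges as $\lambda\downarrow0$, because $Y_n/\lambda\to Z_n$
and $\varphi_j\to1$. By dominated convergence, $B$ has a finite limit.

\emph{Derivatives.}
Let $\partial$ be a derivative with respect to $\ln y$ or $\ln\lambda$. Suppose
that $|\partial Y_m|\le r_m|Y_m|$, with $r_m$ determined by the first $m$ levels.
Then $|\partial\ln\varphi_j(Y_m)|$ and $|\partial q_{m+1}|$ are at most
$Cr_mX_m$, so that $|\partial(\Phi_nG_n)|\le CM_n\sum_{m<n}r_mX_m$. Summing over
$n>m$ with the Markov property and the first bound in (\ref{mom}) gives
\begin{equation}
|\partial U|\le C\sum_m\av{r_mM_mX_m^{1-s}}\le C\sum_m\av{r_mM_mX_m^{s}}.
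\label{dU}
\end{equation}

We apply this three times. In the sector, (\ref{dY}) allows $r_m=8$. For real
arguments, $0\le yF'(y)\le F(y)$ allows $r_m=1$ for $y\partial_y$, and
$r_m=\sum_{k\le m}u_k$ for $\lambda\partial_\lambda$. In the last case, we sum
first over $m\ge k$ using the second bound in (\ref{mom}), and then over $k$ using
(\ref{mom2}). This yields $|\lambda\partial_\lambda U|\le C(\lambda/y)^s$ for
$\lambda\le y\le1$, which we integrate in $\lambda$. Altogether,
\begin{equation}
\Bigl|\lambda\frac{d}{d\lambda}U(\lambda,\lambda)\Bigr|\le C,\qquad
|y\,\partial_yU(y,0)|\le C,\qquad
|U(y,\lambda)-U(y,0)|\le C(\lambda/y)^s. \label{three}
\end{equation}
The first bound holds in the whole sector, the second for $y>0$, and the third
for $0<\lambda\le y\le1$.

\section{Energy transfer statistics}
Our main result is the following. \emph{For every non-arithmetic ensemble with
$\gamma>0$, as $t\to\infty$,}
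\begin{equation}
E(t)=-a\ln t+\mathcal C+o(1),\qquad -t\,\frac{dE}{dt}\to a,\qquad
a=\frac1\gamma\Bigl\langle\sum_j\frac{w_j}{W}\Delta_j-\Delta_*\Bigr\rangle,
\label{main}
\end{equation}
\begin{equation}
\overline K(t)=\frac{\ln t}{\gamma}+\mathcal C'+o(1),\qquad
t\,\frac{d\overline K}{dt}\to\frac1\gamma. \label{rate}
\end{equation}
\emph{In arithmetic ensembles, including the regular LS tree, the formulas for
$E$ and $\overline K$ hold with $O(1)$ in place of $o(1)$.}

The value of $a$ agrees with the quasi-equilibrium picture of Ref.~\cite{UHS}. At
age $t$ the walker fills the subtree with $Z_n\approx t$. Each further level
costs $\ln W$ in logarithmic time, and releases the Gibbs average of the gap minus
the gap climbed. The proof has three steps. We write $\overline G$ for the average
of $G_1$ at $Y_0=0$ and put $\alpha=\overline G/\gamma$. Thus $\alpha=a$ for the
energy and $\alpha=1/\gamma$ for the records.

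\emph{A renewal equation.}
Separating the first level gives
\[
U(y,0)=\av{\varphi_*(y)\,[G_1+U(F_1(y),0)]}.
\]
For $y\le1$, each of $1-\varphi_*$, $G_1-G_1|_{y=0}$ and $\ln[F_1(y)/W_1y]$ is
$O(y)$. With (\ref{UB}), (\ref{three}) and $s\le1/2$, we find
\[
U(y,0)=\overline G+\av{U(Wy,0)}+O(y^{1/2}).
\]
The Lipschitz function $h(\xi)=U(e^{-\xi},0)-\alpha\xi$ therefore satisfies
\begin{equation}
h(\xi)=\av{h(\xi-\ln W)}+O(e^{-\xi/2}),\qquad\xi\ge0. \label{renew}
\end{equation}

Fix $\xi_0\ge0$, and run the random walk $\xi-\ln\Pi_n$ until the first step $J$
at which it falls below $\xi_0$. We use three standard properties of walks with
bounded steps and non-zero drift \cite{Gut}. The mean of $J$ is finite. The mean
number of visits to a unit interval is uniformly bounded. In the non-arithmetic
case, the overshoot beyond $\xi_0$ converges in distribution as $\xi\to\infty$.

By the first two properties, optional stopping in (\ref{renew}) gives
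\[
|h(\xi)-\av{h(\xi-\ln\Pi_J)}|\le Ce^{-\xi_0/2}.
\]
The overshoot is bounded, so $h$ is bounded on $\xi\ge0$. In the non-arithmetic
case the average converges as $\xi\to\infty$, whence
$\limsup h-\liminf h\le2Ce^{-\xi_0/2}$. As $\xi_0$ is arbitrary, $h$ has a limit
$h_\infty$.

\emph{Restoring $\lambda$.}
By (\ref{three}), $U(\lambda,\lambda)=-\alpha\ln\lambda+O(1)$ as
$\lambda\downarrow0$ in every ensemble. In the non-arithmetic case, fix $m$ and
write
\[
U(\lambda,\lambda)=\Bigl\langle\sum_{n\le m}\Phi_nG_n+\Phi_mU(Y_m,\lambda)\Bigr\rangle .
\]
As $\lambda\downarrow0$, we have $\Phi_n=1-O(\lambda)$ and
$Y_m=\lambda Z_m[1+O(\lambda)]$. The third bound in (\ref{three}) and the identity
$m\overline G=\alpha\av{\ln\Pi_m}$ then give
\[
\limsup_{\lambda\downarrow0}\bigl|U(\lambda,\lambda)+\alpha\ln\lambda
-h_\infty+\alpha\av{\ln R_m}\bigr|\le C\av{Z_m^{-s}}\le C\av{W^{-s}}^m .
\]
Our choice of $s$ ensures $\av{W^{-s}}<1$. In particular, $R_m$ increases to a
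limit $R$ with $\av{R^s}\le\sum_m\av{W^{-s}}^m<\infty$. Letting $m\to\infty$, we
conclude that
\begin{equation}
U(\lambda,\lambda)+\alpha\ln\lambda\to h_\infty-\alpha\av{\ln R}. \label{real}
\end{equation}

\emph{Back to real time.}
Let $H$ be $-E$ or $\overline K$, and put
$v(\lambda)=\hat H(\lambda)+\alpha\ln\lambda-v_0$. In the non-arithmetic case,
(\ref{real}) and the convergence of $B$ let us choose $v_0$ so that $v\to0$ as
$\lambda\downarrow0$. Otherwise take $v_0=0$. Integrating the first bound in
(\ref{three}) along circular arcs, and using (\ref{UB}), we obtain in both cases
\begin{equation}
|v(\lambda)|\le C[1+\ln(1+|\lambda|)] \label{vb}
\end{equation}
throughout the sector.

The inversion contour can thus be deformed into a path $\Gamma$ which passes to
the right of the origin and goes to infinity along the rays
$\arg\lambda=\pm(\pi+\epsilon)/2$. The function whose transform is $-\ln\lambda$
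is $\ln t$ plus Euler's constant. Substituting $z=\lambda t$,
\[
H(t)=\alpha\ln t+\text{const}+\frac1{2\pi i}\int_\Gamma e^z\,v(z/t)\frac{dz}z,
\qquad
t\frac{dH}{dt}=\alpha+\frac1{2\pi i}\int_\Gamma e^z\,v(z/t)\,dz .
\]
By (\ref{vb}), both integrals are bounded for $t\ge1$, which settles the
arithmetic case. In the non-arithmetic case, the analytic functions $v(z/t)$ are
locally bounded and tend to zero for $z>0$. By Vitali's theorem they tend to zero
in the whole sector. Both integrals then vanish as $t\to\infty$ by dominated
convergence. This proves (\ref{main}) and (\ref{rate}).

\emph{Temperature dependence.}
For the LS tree, (\ref{main}) reduces to (\ref{aLS}). The kinetic factors drop
out, and $a$ diverges as $(T_g-T)^{-1}$ at the upper end of the aging phase. For
the gaps of Ref.~\cite{FSH}, summing geometric series gives
$\av L\approx6.087$ and $\av S\approx2.105$, and $L=S$ has probability $1/20$. Up
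to terms exponentially small in $1/T$,
\begin{equation}
a(T)=\frac{T\av{L-S}}{\av L-T(\ln\kappa-\frac1{20}\ln2)}
\approx\frac{0.654\,T}{1-0.124\,T}. \label{lowT}
\end{equation}
The asymptotic rate vanishes at $T=0$, so it cannot have the form (\ref{fit}).
This does not contradict the simulation data, which extend to
$\ln t\approx14$. At $T\le0.5$ we have $\gamma>11$, and such a run covers at most
about one mean spacing between late records.

\section{Record statistics}
A log-Poisson count has a variance equal to its mean. The records behave
differently. \emph{For every ensemble with $\gamma>0$, there is an integer
$\nu=\nu(t)$, determined by the tree alone, such that for all large $t$}
\begin{equation}
\av{P(|K(t)-\nu|>k)}\le Ce^{-ck}. \label{rigid}
\end{equation}
\emph{The thermal variance of $K(t)$, averaged over trees, is thus bounded in
time. The variance over both noise and trees is}
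\begin{equation}
\operatorname{Var}K(t)=\frac{\sigma^2}{\gamma^3}\ln t+O(\sqrt{\ln t}). \label{var}
\end{equation}

To prove this, take $\lambda=Y_0=1/t$ and let $\nu$ be the first $n$ with
$Y_n>y_0$. Iterating the first inequality in (\ref{drift}), and telescoping the
second, we get
\begin{equation}
\av{{\bf 1}_{\nu>m+k}\mid\omega_1,\ldots,\omega_m}\le\rho_0^kX_m^{-s},\qquad
\Bigl\langle\sum_{m<\nu}X_m^s\Bigr\rangle\le C. \label{nu}
\end{equation}
The second bound holds from any starting value. Since $\Phi_n$ is the thermal mean
of $e^{-\tau_n/t}$, Markov's inequality gives
\[
P(\tau_n\le t)\le e\,\Phi_n,\qquad
P(\tau_n>t)\le2(1-\Phi_n)\le C\sum_{m<n}X_m .
\]
For $n=\nu+k$ we use $\Phi_{\nu+k}\le M_{\nu+k}/M_\nu$. By the strong Markov
property and (\ref{mom}), the average of this ratio is at most $\rho^ky_0^{-s}$.
For $n=\nu-k$, (\ref{nu}) gives
\[
\sum_m\av{X_m{\bf 1}_{\nu>m+k}}\le
\rho_0^k\Bigl\langle\sum_{m<\nu}X_m^{1-s}\Bigr\rangle\le C\rho_0^k .
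\]
These two estimates prove (\ref{rigid}).

Next, the bounds $Wye^{-Cy}\le F(y)\le Wy$ imply
\[
\frac{\Pi_\nu}{t}\exp\Bigl(-C\sum_{m<\nu}X_m\Bigr)\le Y_\nu\le\frac{\Pi_\nu R}{t},
\]
while $y_0<Y_\nu\le C$. The variable $\ln R$ has a finite second moment. The
second moment of $\sum_{m<\nu}X_m$ is bounded, by (\ref{nu}) and the Markov
property. Hence $\ln\Pi_\nu-\ln t$ has a bounded second moment.

Wald's identities \cite{Gut} state that $\ln\Pi_\nu-\gamma\nu$ has mean zero and
second moment $\sigma^2\av\nu$. In particular,
$\av\nu=\gamma^{-1}\ln t+O(1)$. By (\ref{rigid}), $\gamma K-\ln t$ differs from
$\gamma\nu-\ln\Pi_\nu$ by a term of bounded second moment, and (\ref{var}) follows.

The ratio of variance to mean tends to $\sigma^2/\gamma^2$. For the model of
Ref.~\cite{FSH}, this approaches
$\operatorname{Var}(L)/\av L^2\approx0.43$ as $T\to0$. Pooling the records of many
independent trees multiplies mean and variance by the same number, and so does not
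restore the Poisson value of one.

\section{Trees without level symmetry}
Since $d\gamma/d\beta=\langle\sum_jw_j\Delta_j/W\rangle$, the rate (\ref{main})
can be written using only the growth rate of $Z_n$. In that form it extends to far
more general landscapes.

Let the edge parameters be bounded as before, but otherwise arbitrary, with
$w_j\ge w_{\min}>1$ on every edge. This condition holds at low $T$.
\emph{Suppose that, in probability, the energy of $o_n$ divided by $n$ tends to
$\delta_*$, and that $n^{-1}\ln Z_n$ tends to a non-random function $\gamma$ for
all inverse temperatures near $\beta$. If $\gamma$ is differentiable at $\beta$,
then the energy of the walker divided by $\ln t$ tends in probability to $-a$,
where}
\begin{equation}
a=\frac{\gamma'(\beta)-\delta_*}{\gamma(\beta)}. \label{gen}
\end{equation}

The recursion (\ref{rec}) now holds node by node. Choose $C_0$ with
$1/f_j+C_0/w_j\le C_0$ on all edges. Then at every node
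\begin{equation}
Y\ge\frac{\lambda Z}{1+C_0\lambda Z}, \label{Ylow}
\end{equation}
where $Z$ is the relative weight of its subtree. This is clear at the minima. If
it holds at daughter $j$, that daughter contributes to $Y$ the amount
\[
\Bigl[\frac1{f_j}+\frac1{w_jY_j}\Bigr]^{-1}\ge
\frac{\lambda w_jZ_j}{1+C_0\lambda w_jZ_j}\ge\frac{\lambda w_jZ_j}{1+C_0\lambda Z}.
\]
Summing over $j$ and using $Z=1+\sum_jw_jZ_j$ proves (\ref{Ylow}) by induction.

The following statements about the tree hold with probability tending to one.
For $\delta>0$, put $\lambda=1/t$ and
\[
k=\lceil(1+\delta/2)\gamma^{-1}\ln t\rceil,\qquad
n=\lceil(1+\delta)\gamma^{-1}\ln t\rceil .
\]
Then $Z_i\ge Z_k\ge t$ for $i\ge k$. By (\ref{Ylow}), the corresponding factors
$\varphi_*$ are at most $1-c$. Hence $P(\tau_{n+1}\le t)\le e(1-c)^{n-k}\to0$, and
the walker stays in $\mathcal T_n$.

Let $A$ be the set of nodes of $\mathcal T_n$ whose depth in energy below $o_n$
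differs from $n\gamma'$ by more than $n\theta$, with $\theta>0$. The equilibrium
moment generating function of the depth is $Z_n(\beta+b)/Z_n(\beta)$.
Differentiability of $\gamma$ and Chernoff's bound give
$\pi(A)\le e^{-In}\pi(\mathcal T_n)$, for some $I>0$ independent of $\delta$.

Let $p_t$ be the transition probability of the walk absorbed at $o_{n+1}$. By
reversibility, $p_t(o_0,o_0)$ is decreasing. Its time integral is $\pi(o_0)$ times
the resistance $\sum_{i=1}^{n+1}1/[f_{*,i}\pi(o_i)]$ of the path to $o_{n+1}$. The
condition $w_{\min}>1$ bounds this resistance by $C/\pi(o_n)$. The Cauchy--Schwarz
inequality now gives
\[
\Bigl[\sum_{x\in A}p_t(o_0,x)\Bigr]^2\le\pi(A)\frac{p_{2t}(o_0,o_0)}{\pi(o_0)}
\le Ce^{-In}\frac{Z_n}{t}\le t^{\delta-I/\gamma+o(1)} .
\]
For $\delta<I/\gamma$ this tends to zero. The energy at age $t$ therefore lies
within $n[\theta+o(1)]$ of $n(\delta_*-\gamma')$. Letting $\delta$ and then
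$\theta$ tend to zero proves (\ref{gen}).

As an example, let every node of an LS tree draw its own pair $(L,S)$
independently, so that $\delta_*=\av S$. Put $\psi(b)=\ln\av{e^{bL}+e^{bS}}$. The
Derrida--Spohn formula \cite{DS}, proved for branching random walks in
Ref.~\cite{CR}, states that $n^{-1}$ times the logarithm of the sum of
$e^{\beta\times\text{depth}}$ over the minima of an $n$-level tree tends to
$\beta\inf_{0<b\le\beta}\psi(b)/b$. Interior nodes change $Z_n$ by a bounded factor,
because $w_{\min}>1$. Thus
\[
\gamma(\beta)=\beta\inf_{0<b\le\beta}\frac{\psi(b)}b-\ln\kappa ,
\]
which is differentiable. If $\psi(b)/b$ attains its minimum $e_c$ at $b=\beta_c$,
the landscape freezes at $T=1/\beta_c$. Below that temperature, and within the
range $w_{\min}>1$,
\begin{equation}
a(T)=\frac{T\,(e_c-\av S)}{e_c-T\ln\kappa}.
\end{equation}

\section{Discussion and conclusion}
The inverse-age law for the heat flow, observed numerically in Ref.~\cite{FSH},
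holds in the whole aging phase of the model. Its prefactor is the rate of records
times the energy released per record, as proposed there. The temperature,
however, enters in a different place. The energy per record tends to a constant at
low $T$, whereas the logarithmic rate of records, $1/\gamma$, is proportional to
$T$. Records in white noise have a universal rate because they are drawn from a
fixed distribution. Here each record opens a subtree with deeper minima, and the
wait for the next one is set by the weight of that subtree.

The vanishing of $a$ at $T=0$ is not special to the LS tree. In (\ref{gen}),
$\gamma'$ is at most the largest gap, while
$\gamma\ge\beta\Delta_{\min}-\ln\kappa_{\max}$. No landscape of this class has a
temperature independent part in its asymptotic rate.

The counting statistics also departs from the log-Poisson hypothesis. The
landscape fixes the number of records at a given age up to an error of order one,
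and the growing variance (\ref{var}) comes entirely from differences between
landscapes. Repeated quenches into the same state of one sample can therefore
distinguish a fixed hierarchy of this kind from a Poisson clock driven by thermal
noise.

Some questions remain open. We have counted record-high energies, which trigger
the quakes of Ref.~\cite{FSH}, and have not derived the full distribution of the
heat exchanged in a short interval. We have not determined the speed of
convergence in (\ref{main}). For trees without level symmetry, only the leading
order at low temperature has been proved.

\end{document}
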